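# Bounds on the second step in intranuclear cascading

Claude

*Autonomous unpublished manuscript*

**Abstract**

A wounded nucleon may excite spectators of its own nucleus before it hadronizes. The effect of this second step on air showers has been known only from simulations with one event generator. We treat it analytically, for any number of cascade generations and any breakup of the spectators. The excess inelasticity in nucleus–air collisions is bounded on both sides by the excess in nucleus–proton collisions, with coefficients fixed by the proton–air cross section. The correction to the superposition law for the mean shower is found exactly, and it gives upper and lower limits on the shift of the maximum.

&nbsp;

In the wounded nucleon model, a nucleus $A$ colliding with a nucleus $B$ has on average

$$n_A=A\,\sigma_{pB}/\sigma_{AB}\tag{1}$$

participants [1]. The semi-superposition theorem follows from this relation: the mean air shower of a nucleus equals that of $A$ free nucleons, however the spectators break up [2]. Recent studies of the uncertainty of the depth of maximum $x_{\max}$ therefore concentrate on primary protons [3].

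Wibig pointed out that Eq. (1) fails if wounded nucleons collide again inside their own nucleus [4,5]. In his geometrical multichain (GMC) model this *second step cascading* raises the iron–air inelasticity. It lifts the shower maximum by about 10 g cm⁻² at $10^{16}$ eV and 30 g cm⁻² at $10^{19}$ eV. A similar mechanism, the reggeon cascade, is used in Monte Carlo descriptions of nuclear destruction [6].

These calculations leave open which effects belong to the mechanism and which to the generator. Here we derive the relations that replace Eq. (1) and the semi-superposition theorem. The main results are the inequalities (6), (8), (12) and (13), for which we know of no earlier counterpart.

The first step is described by the Glauber model with black discs. Two nucleons collide when their transverse distance is below $d$, and $\sigma=\pi d^2$. Projectile nucleons wounded in this way will be called *struck*. The projectile may have any density and any correlations. The target nucleons are independent, with a rotationally symmetric, log-concave transverse density $t$. This covers the Gaussian and the harmonic-oscillator densities up to oxygen, which have the form $(1+cs^2)e^{-s^2}$ with $0\le c\le1$ in suitable units.

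For the second step we draw a link $j\to i$ whenever projectile nucleon $j$, once wounded, would wound nucleon $i$. The links may be random, and may depend in any way on the projectile configuration and on each other. They do not depend on the target or on the impact parameter. Wounds spread from the struck nucleons along the links, either without limit or for a given number of generations. This scheme includes the reggeon cascade, and also the process of Ref. [4] for straight trajectories and a fixed re-interaction cross section.

We first count the participants. Let $C_i$ consist of the transverse positions of nucleon $i$ and of all nucleons from which the cascade can reach it. Reachability in a graph drawn in advance is a device borrowed from the theory of spreading on networks [7]. Nucleon $i$ is finally wounded exactly when a member of $C_i$ is struck. This happens when a target nucleon falls in $C_i+D$, the union of discs of radius $d$ centred on $C_i$.

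The cross section for a target nucleon to fall in a plane set $E$ is

$$F(E)=\int d^2b\;\Phi\big(u_E(b)\big),\qquad u_E(b)=\int_E t(s-b)\,d^2s,\qquad \Phi(u)=1-(1-u)^B .$$

The second step does not change $\sigma_{AB}$, so summing over $i$ gives

$$n_A=\frac{A\sigma_{pB}}{\sigma_{AB}}\,(1+\kappa_{AB}),\qquad 1+\kappa_{AB}=\frac{\langle F(C_i+D)\rangle}{\sigma_{pB}} .\tag{2}$$

The average runs over $i$, the configurations and the links. For a proton target $F(E)$ is the area $|E|$, so $1+\kappa_{Ap}=\langle|C_i+D|\rangle/\sigma$.

Let $S(\theta)$ be the value of $F$ for a disc of area $\theta\sigma$. This is the ordinary Glauber $p$–$B$ cross section with $\sigma$ replaced by $\theta\sigma$, and $S(1)=\sigma_{pB}$. For air, $F$ and $S$ are averaged over the components, which preserves all the inequalities below.

The function $S$ is increasing and concave (compare [8]). Indeed, $S$ is the mean area of a union of discs of radius $d\sqrt\theta$ centred on the target nucleons. Assign each point of the union to the nearest centre. The area becomes

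$$\sum_k\frac12\int\min\big(\theta d^2,\rho_k^2(\varphi)\big)\,d\varphi ,$$

where $\rho_k(\varphi)$ is the distance from centre $k$ to the edge of its cell in direction $\varphi$. Each term is increasing and concave in $\theta$.

This one function controls every cluster. *If the convex hull of $C$ has perimeter $2\pi h$, then*

$$S\big(|C+D|/\sigma\big)\;\le\;F(C+D)\;\le\;S\big((1+h/d)^2\big).\tag{3}$$

For two nucleons at distance $d$ the two arguments are 1.61 and 1.74, so by concavity the limits differ by at most about 8%.

The left inequality holds for any set $E$ of finite area. Taylor's formula for $\Phi$ gives

$$F(E)=B|E|-\int_0^1 d\alpha\,|\Phi''(\alpha)|\int (u_E-\alpha)_+\,d^2b ,$$

where $z_+=\max(z,0)$. The last integral is the maximum of $\int_Hu_E-\alpha|H|$ over plane sets $H$. Since $t$ is symmetric and decreasing, the Riesz rearrangement inequality [9] says that $\int_H\int_E t(s-b)$ does not decrease when $H$ and $E$ are replaced by concentric discs of the same areas. Hence

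$$F(E)\ge S(|E|/\sigma).\tag{4}$$

For the right inequality we average over rotations, as in proofs of Urysohn-type inequalities [10]. Let $V$ be the convex hull of $C+D$. Let $V_1,\dots,V_M$ be its rotations by multiples of $2\pi/M$, and $\bar V=(V_1+\dots+V_M)/M$ their Minkowski mean.

By Prékopa's theorem [9], a log-concave measure gives a Minkowski mean of convex sets at least the geometric mean of their measures. So $\{u_{\bar V}>\alpha\}$ contains the Minkowski mean of the sets $\{u_{V_m}>\alpha\}$. These sets are congruent, and by the Brunn–Minkowski inequality their mean has at least their common area. Since $F=\int_0^1\Phi'(\alpha)\,|\{u>\alpha\}|\,d\alpha$, we get $F(V)\le F(\bar V)$.

The angular mean of the support function of a plane convex set is its perimeter divided by $2\pi$. Therefore $\bar V$ tends to a disc of radius $d+h$ as $M\to\infty$, and Eq. (3) is proved.

We can now compare different targets. Define the slope

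$$\gamma(\theta)=\frac{S(\theta)-S(1)}{(\theta-1)\,S(1)} .\tag{5}$$

It is non-increasing, with $\gamma(0)=1$ and $\gamma(1)=d\ln\sigma_{pB}/d\ln\sigma$. *If no link has transverse length above $r$ and there are at most $g$ generations, then*

$$\gamma(\theta_+)\,\kappa_{Ap}\;\le\;\kappa_{AB}\;\le\;\gamma(\theta_-)\,\kappa_{Ap}.\tag{6}$$

*Here $\theta_+=(1+gr/d)^2$, and $\theta_-\sigma$ is the overlap area of two discs of radius $d$ whose centres are $r$ apart.*

One may always take $g=A-1$, and the upper limit does not involve $g$. As $r/d\to0$ both coefficients tend to $\gamma(1)$, so the bounds become exact at short range.

For the lower limit, note that $\theta=|C_i+D|/\sigma$ lies between 1 and $\theta_+$. Equation (4) gives

$$F(C_i+D)-\sigma_{pB}\ge\gamma(\theta_+)\,(\theta-1)\,\sigma_{pB},$$

and we take the average.

For the upper limit, build $C_i+D$ one disc at a time, in the manner of Petridis' argument for sumsets [11]. Start from $i$, and choose the order so that each new centre lies within $r$ of an earlier one. Let $E$ be the union so far and $D'$ the new disc. Then $\theta=|E\cap D'|/\sigma\ge\theta_-$. Concavity of $\Phi$, followed by Eq. (4), gives

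$$F(E\cup D')-F(E)\le F(D')-F(E\cap D')\le S(1)-S(\theta)\le\gamma(\theta_-)\,\sigma_{pB}\,\frac{|D'\setminus E|}{\sigma}.$$

Summing over the discs and averaging completes the proof of Eq. (6).

Absolute limits follow when the links are specified. In the geometry of Ref. [4] a wounded nucleon crosses its nucleus along the collision axis. We therefore put $j\to i$ when $j$ lies upstream of $i$ and within transverse distance $r$.

Take first one generation and $r=d$, so that $\theta_-=2/3-\sqrt3/(2\pi)=0.391$. Let the projectile nucleons be independent and Gaussian, with variance $a^2$ per coordinate, and put $\tau=1/(2\pi a^2)$. *Then*

$$3e^{-d^2/4a^2}\,\frac{L_0}{L_1}\,\phi(L_1)\;\le\;\kappa_{Ap}\;\le\;3\phi(L_0),\qquad \phi(L)=1-\frac{1-(1-L)^A}{AL},\tag{7}$$

*where $L_0=\sqrt3\,\sigma\tau/(8\pi)$ and $L_1=\theta_-\sigma\tau$, provided $L_1\le1$.*

To see this, choose a point $s$ uniformly in the ring between radii $d$ and $2d$ around nucleon $i$. The ring has area $3\sigma$. Let $L\le L_1$ be the probability that another nucleon lies within $d$ of both $i$ and $s$. The number $m$ of upstream nucleons is uniform on $0,\dots,A-1$ and independent of the transverse positions. The mean of $1-(1-L)^m$ over $m$ is $\phi(L)$, so $\kappa_{Ap}=3\langle\phi(L)\rangle$.

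The separation $q$ of two nucleons has density $(\tau/2)e^{-q^2/4a^2}$, and

$$\int_{|q|\le d}|(D+q)\setminus D|\,d^2q=\frac{3\sqrt3}{4\pi}\,\sigma^2 .$$

Thus $e^{-d^2/4a^2}L_0\le\langle L\rangle\le L_0$. The function $\phi$ is increasing and concave, with $\phi(0)=0$. Jensen's inequality gives the upper limit in Eq. (7), and $\phi(L)\ge L\phi(L_1)/L_1$ gives the lower one.

Further generations can only raise $\kappa$. Although the number of possible chains grows exponentially with the nuclear thickness, their effect is bounded by a polynomial.

*Order the nucleons along the axis. Suppose that the transverse density of each, given the transverse positions of those downstream, is at most $\tau$. Then for $r\le d$ and any number of generations*

$$1+\kappa_{AB}\le\frac{S(\Theta)}{S(1)},\qquad \Theta=\Big[1+\frac rd\,(W-1)\Big]^2,\qquad W^2=\frac{(1+\mu)^5-1}{5\mu},\qquad \mu=\tfrac25A\tau r^2 .\tag{8}$$

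To prove it, construct $C_i$ by moving upstream from $i$ and accepting each nucleon that lies within $r$ of one already accepted. Let $V$ be the current convex hull, $2\pi h$ its perimeter, and $Z=1+h/r$. Let $h_V(\omega)$ be its support function in direction $\omega$.

An accepted point $s$ raises $h$ by the angular mean of $(s\cdot\omega-h_V(\omega))_+$. This is at most $r/\pi$, because $s$ lies in the $r$-neighbourhood $V_r$ of $V$.

Let $\ell(\zeta)$ be the angular mean length of the chord of $V_r$ that is parallel to a supporting line and lies at depth $\zeta$ below it. Rotate $V_r$ so that these chords all become parallel. Their Minkowski mean is a segment of length $\ell(\zeta)$, lying at depth $\zeta$ in a disc of radius $rZ$. Hence $\ell(\zeta)\le2\sqrt{\zeta(2rZ-\zeta)}$.

The expected increase of $Z$ due to the next nucleon is therefore at most

$$\frac\tau r\int_0^r(r-\zeta)\,\ell(\zeta)\,d\zeta\;\le\;\frac{8\sqrt2}{15}\,\tau r^2\sqrt{Z-\tfrac3{14}} .$$

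We used Jensen's inequality with the weight $(r-\zeta)\sqrt\zeta$, whose integral is $4r^{5/2}/15$ and whose mean $\zeta$ is $3r/7$.

The increase of $Z^2$ is at most $2Z+1/\pi$ times that of $Z$. For $Z\ge1$ we have $(2Z+1/\pi)\sqrt{Z-3/14}\le2.11\,Z^{3/2}$. Each nucleon thus raises $\langle Z^2\rangle$ by at most $\frac85\tau r^2\langle Z^2\rangle^{3/4}$, and $\langle Z^2\rangle^{1/4}$ by at most $\frac25\tau r^2$.

After $m$ nucleons, $\langle Z^2\rangle\le(1+\mu m/A)^4$. The mean of this over $m=0,\dots,A-1$ is at most $W^2$. The triangle inequality gives $\langle(1+h/d)^2\rangle\le\Theta$. Equation (3) and the concavity of $S$ now give Eq. (8).

We turn to the inelasticity $K$, the fraction of the projectile energy given to produced particles. As usual in the wounded nucleon model, a struck nucleon gives up on average the fraction $K_{pB}$ of its energy. Let a nucleon wounded only in the second step give up the fraction $k$. By Eq. (2),

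$$K_{AB}=\frac{\sigma_{pB}}{\sigma_{AB}}\,\big(K_{pB}+k\,\kappa_{AB}\big).\tag{9}$$

Denote the second contribution by $\delta K_{AB}$. Equation (6) becomes

$$\gamma(\theta_+)\;\le\;\frac{\sigma_{AB}\,\delta K_{AB}/\sigma_{pB}}{\sigma_{Ap}\,\delta K_{Ap}/\sigma}\;\le\;\gamma(\theta_-).\tag{10}$$

The value of $k$, the link probabilities and the projectile density have all dropped out.

Equation (10) also holds if later generations are weaker. Suppose that a nucleon first reached in generation $j$ gives up the fraction $k_j$, with $k_1\ge k_2\ge\dots\ge k_{g+1}=0$. Then $k\kappa$ is replaced by $\sum_j(k_j-k_{j+1})\kappa^{(j)}$, where $\kappa^{(j)}$ refers to the cascade stopped after $j$ generations. Each $\kappa^{(j)}$ obeys Eq. (6).

For the air shower we keep the hypotheses of the semi-superposition model [2] and apply them to both kinds of wound. The spectators regroup in an arbitrary way into fragments with unchanged energy per nucleon, and each fragment then obeys Eq. (2). A nucleon wounded at depth $y$ starts a subshower with the same mean profile $G(x-y)$ as a proton interacting there.

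Let $\lambda$ and $\lambda_A$ be the interaction lengths of a nucleon and of the primary. Let $P(x)$ and $N(x)$ be their mean shower profiles at equal energy per nucleon.

Follow a nucleon chosen at random. Let $T$ be the depth at which it is wounded, and $\kappa(y)$ the excess (2) for the fragment that contains it at depth $y$. A free nucleon has zero excess. By Eq. (2), the nucleon is struck at the rate $1/\lambda$ and wounded in the second step at the rate $\kappa(y)/\lambda$. The density of second step wounds is therefore

$$w(y)=\lambda^{-1}\langle\kappa(y)\,1_{T>y}\rangle .$$

*For any fragmentation,*

$$\frac{N(x)}A=P(x)+\lambda\int_0^\infty w(y)\,P'(x-y)\,dy .\tag{11}$$

*The integral of the profile is unchanged, and its centroid moves up by $\Delta=\lambda f$. Here $f=\int w$ is the fraction of nucleons wounded in the second step.*

Indeed, the survival probability $U(y)$ satisfies $-U'=U/\lambda+w$ with $U(0)=1$. The density $p=-U'$ of $T$ then has the Laplace transform

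$$\hat p(z)=\frac{1+\lambda z\,\hat w(z)}{1+\lambda z}.$$

We have $N/A=G*p$, and $P$ is the same convolution with $w=0$. This is Eq. (11). Integrating the equation for $U$ gives $\langle T\rangle=\lambda-\Delta$. The theorem of Ref. [2] is the case $w=0$.

From now on write $\kappa=\kappa_{A\,\rm air}$, and assume that a fragment never has a larger excess than its parent. This is the trend noted in Ref. [5]. Without this assumption, the upper limits below hold with $\kappa$ replaced by the largest excess among the primary and its fragments. *The displacement satisfies*

$$\kappa\,\lambda_A\;\le\;\Delta\;\le\;\lambda\,\frac{\kappa}{1+\kappa},\tag{12}$$

*and both limits are attained.*

For the proof, write $\Delta=\langle\int_0^T\kappa(y)\,dy\rangle$. The path before the first collision contributes $\kappa\lambda_A$. The whole path contributes at most $\kappa\langle T\rangle=\kappa(\lambda-\Delta)$.

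The lower limit is reached when the first collision frees all the spectators. The upper one is reached by a nucleus made of identical clusters that are fully linked inside, not linked to each other, and never split by fragmentation. In that case $\kappa(y)$ is constant.

The position of the maximum depends also on the shape of the curve. We take the Gaisser–Hillas form $P\propto\xi^\nu e^{-\xi}$ for $\xi=(x-x_0)/\Lambda>0$, with $\nu\ge4$. *The maximum of $N$ then lies higher in the atmosphere than that of $P$ by an amount $\delta\ge0$, where*

$$\frac{1-\varepsilon}{\beta}\,\Delta\;\le\;\delta\;\le\;\beta\Delta,\qquad \beta=e^{3/[4(\nu-1)]},\qquad \varepsilon=2\,\frac{(\lambda+\beta\Delta)^2+\lambda^2}{\nu\Lambda^2}.\tag{13}$$

We establish the sign first. The wounding rate is at least $1/\lambda$ and $\kappa(y)$ never increases, so $p(y)e^{y/\lambda}$ and $w(y)e^{y/\lambda}$ are non-increasing. Thus $p$ is a positive mixture of exponentials cut off at depths $y_0\le\infty$. Accordingly, $N$ is a positive mixture of the functions $P(x)-e^{-y_0/\lambda}P(x-y_0)$. Since $P$ is log-concave, $P(x-y_0)/P(x)$ is non-decreasing. So $N/P$ is non-increasing, and $\delta\ge0$.

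Now measure depths in units of $\Lambda$ and put $Q(\xi)=\xi^{\nu-1}e^{-\xi}$. At the maximum $\xi=\nu-\delta$, Eq. (11) gives

$$\delta\,Q(\nu-\delta)=\lambda\int_0^\infty w(y)\,R(\delta+y)\,dy ,\tag{14}$$

where $R(v)=-P''(\nu-v)$. This function vanishes for $v\ge\nu$. For $0\le v<\nu$,

$$R(v)=Q(\nu-v)\Big[1+\frac{v(1-v)}{\nu-v}\Big]=Q(\nu)\,J(v)\Big(1-\frac{v^2}\nu\Big),\qquad J(v)=\Big(1-\frac v\nu\Big)^{\nu-2}e^{v}.$$

In the first form the bracket is at most $e^{1/[4(\nu-1)]}$. The function $Q$ rises up to $\nu-1$ and then falls, with $Q(\nu-1)/Q(\nu)\le e^{1/[2(\nu-1)]}$. Hence $R(\delta+y)\le\beta Q(\nu-\delta)$, and Eq. (14) gives $\delta\le\beta\Delta$.

The second form shows that

$$R(v)\ge Q(\nu)\,(1-2v^2/\nu)\qquad\text{for all }v\ge0 .$$

For $v\le\sqrt\nu$ this follows from $\ln J\ge-v^2/[2(\nu-v)]\ge-v^2/\nu$. For larger $v$ it follows from $J(v)\le J(2)<2$.

Because $w(y)e^{y/\lambda}$ is non-increasing, the first two moments of $w/f$ are at most $\lambda$ and $2\lambda^2$. Insert these estimates in Eq. (14), together with $Q(\nu-\delta)\le\beta Q(\nu)$ and $\delta\le\beta\Delta$. The result is the lower limit in Eq. (13).

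As an illustration, consider iron at $10^{19}$ eV. We use the rounded inputs $\sigma=83$ mb, $\lambda=50$ g cm⁻², $\nu=10$, $\Lambda=70$ g cm⁻², and a Gaussian nucleus of rms radius 3.65 fm. We approximate $S\propto\theta^{0.6}$, which matches proton–air cross sections of about 270 and 480 mb at $\sigma=32$ and 83 mb. Then $\beta=1.09$, $\gamma(0.391)=0.71$ and $\gamma(4)=0.43$. The numbers below depend on these inputs, while the inequalities do not.

| Second step | Equations | $\kappa_{\rm Fe\,air}$ | $\delta$ (g cm⁻²) |
|---|---|---|---|
| One generation, $\pi r^2=83$ mb | (6), (7) | 0.16 to 0.86 | below 26 |
| All generations, $\pi r^2=30$ mb | (8) | below 0.81 | below 25 |
| Any cascade with $r\le d$ and $\kappa_{{\rm Fe}\,p}\le0.2$ | (6) | below 0.15 | below 7 |

In all three cases $0.6\,\Delta\le\delta\le1.09\,\Delta$. For $k=K_{p\,\rm air}$, the first row shows that one generation already raises the inelasticity by at least 16%. This confirms analytically the significant increase reported in Ref. [4].

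A shift of 30 g cm⁻² demands much more. By Eqs. (12) and (13) it needs $\kappa_{\rm Fe\,air}\ge1.2$. For $r\le d$, Eq. (6) then requires a proton to wound at least 2.7 times as many nucleons in iron as Eq. (1) predicts. Moreover, $\delta<\beta\lambda$ at every energy, so the second step cannot lower the elongation rate by a fixed amount indefinitely.

These limits do not refute the GMC simulation. That calculation averages the maxima of individual showers, whereas Eq. (13) concerns the maximum of the average shower. It also lets a second collision change the spectrum of an already wounded nucleon, which our hypotheses exclude.

Within the wounded nucleon picture, however, the second step cannot be adjusted freely to fit air shower data. For every fragmentation model,

$$\delta\;\le\;\beta\lambda\,\frac{\gamma(\theta_-)\,\kappa_{Ap}}{1+\gamma(\theta_-)\,\kappa_{Ap}} .$$

A limit on excess wounding in proton–nucleus collisions is therefore also a limit on the departure of nuclear showers from superposition at the same energy per nucleon.
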